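\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\OO}{\mathrm{O}}

\begin{document}

\title[Soft edge corrections from Taylor's theorem]{The leading soft edge correction for the GUE and LUE from Taylor's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester and Trinh determined the term of order $N^{-2/3}$ in the distribution of the largest eigenvalue of the Gaussian and Laguerre unitary ensembles (GUE and LUE). They allowed for thinning, and for the Laguerre parameter $a$ to be either fixed or proportional to $N$. We give a short proof of their operator theoretic and differential equation formulae which treats all cases at once. The scaled correlation kernel is shown to be exactly equal to a single function of two small parameters $u$ and $v$, which is smooth in both and even in $u$. The expansion is then an instance of Taylor's theorem, and the correction can be computed by hand. The remainder is $\OO(N^{-4/3})$ uniformly in $a>-1$, and the same argument gives an expansion to all orders.
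\end{abstract}

\maketitle

\section{Introduction}

The Tracy--Widom law is applied to systems of finite size, such as the largest eigenvalue of a sample covariance matrix or the last passage time across a finite grid \cite{Jo00}. It is therefore of interest to know the error made in using it. The natural test cases are the GUE and LUE, for which the limit was identified in \cite{Fo93,TW94,Jo00} and the rate $N^{-2/3}$ was established in \cite{EK06,JM12}.

Let $p_N^\xi(t)$ be the PDF of the scaled largest eigenvalue when each eigenvalue is retained independently with probability $\xi\in(0,1]$. The main result of Forrester and Trinh \cite{FT18} is the expansion
\begin{equation}\label{1.1}
p_N^\xi(t)=p_{0,\infty}^\xi(t)+\frac1{N^{2/3}}\,p_{1,\infty}^\xi(t)+\OO\Big(\frac1N\Big)
\end{equation}
for the GUE, the LUE with $a$ fixed, and the LUE with $a=\alpha N$, together with two characterisations of $p_{1,\infty}^\xi$. The first is a trace formula involving the leading correction to the Airy kernel. The second is a linear differential equation with Painlev\'e II coefficients. In the first two cases the kernel expansion is taken from Choup \cite{Ch06}. In the third it is found by steepest descent, following \cite{GFF05}, and a term of order $N^{-1/3}$ is seen to cancel using computer algebra. The differential equations are obtained by expanding Painlev\'e IV and V equations.

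Two other proofs have since been given. Bornemann \cite{Bo24,Bo26} inserts uniform turning point expansions of the Hermite and Laguerre functions into the Christoffel--Darboux formula, and verifies the required cancellations and divisibility by $x-y$ symbolically, up to order ten. He also expresses the corrections through derivatives of the limit law. Liu, Mao and Zhang \cite{LMZ26} use Riemann--Hilbert analysis to obtain all orders for one-cut polynomial potentials on the line, which includes the GUE. All these proofs first approximate the orthogonal polynomials, and then assemble the kernel.

Here the polynomials are never approximated. We start from the double contour integral for the kernel, which is familiar from \cite{BH96} in the Gaussian case and \cite{BBP05} in the Wishart case. In soft edge variables its phase is exactly
$$
\int_0^z\frac{r^2\,dr}{1+ur-vr^2},
$$
where $u^2$ and $v$ are $\OO(N^{-2/3})$, and $v=0$ for the GUE. One inequality on the rays $\arg z=\pm\pi/4$ shows that the kernel is smooth in $(u,v)$ up to $u=v=0$. The symmetry of the kernel shows that it is even in $u$. Taylor's theorem does the rest. There is no need for Stirling's formula, for a separate treatment of the tails, or for computer algebra.

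Some related observations should be noted. Ferrari and Frings \cite{FF11} showed for certain growth models that, after suitable centring, the first term in the expansion of the kernel is antisymmetric and does not affect the distribution. Forrester, Rahman and Shen \cite{FRS26} observed that the differential equation for the density isolates the expansion parameter when written in soft edge variables. The parameters $h$ and $\tau$ used below, and the formula in Proposition \ref{p6}, are due to Bornemann.

The operator theoretic form of \eqref{1.1} is proved in \S\ref{s2} (Proposition \ref{p3} and Corollary \ref{c4}), and the differential equation form in \S\ref{s3} (Proposition \ref{p7}). In \S\ref{s4} we read off the three cases of \cite{FT18}. Beyond the determinantal structure and classical formulae for special functions, we assume only the Painlev\'e II evaluation \eqref{TW} of the limit law.

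\section{Operator theoretic formulae}\label{s2}

\subsection{Soft edge variables}

The eigenvalue PDF is proportional to $\prod_l e^{-V(X_l)}\prod_{j<k}(X_k-X_j)^2$. For the GUE, $V(X)=X^2$ on $\mathbb R$. For the LUE, $V(X)=X-a\log X$ on $X>0$, with $a>-1$ real. With $P_k$ the orthonormal polynomials for the weight $e^{-V}$, the correlation kernel is
$$
K_N(X,Y)=e^{-(V(X)+V(Y))/2}\sum_{k=0}^{N-1}P_k(X)P_k(Y).
$$
Put $n=N+a$ for the LUE and $n=\infty$ for the GUE, and let $\kappa=(N^{-1/2}+n^{-1/2})^{1/3}$. The soft edge variable is
\begin{equation}\label{st}
s_t=\mu+\nu t,\qquad
(\mu,\nu)=\begin{cases}\big(\sqrt{2N},\ 2^{-1/2}N^{-1/6}\big),&\text{GUE},\\[2pt]
\big((\sqrt N+\sqrt n)^2,\ \kappa(\sqrt N+\sqrt n)\big),&\text{LUE}.\end{cases}
\end{equation}
The probability that no retained eigenvalue exceeds $s_t$, and the corresponding PDF, are \cite[Ch.~5 and 9]{Fo10}
$$
F_N(t)=\det(\mathbb I-\xi\mathbb K_{N,(s_t,\infty)}),\qquad p_N^\xi(t)=F_N'(t),
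$$
where $\mathbb K_{N,(s,\infty)}$ is the operator on $(s,\infty)$ with kernel $K_N$. Our small parameters are
\begin{equation}\label{uv}
u=\frac1\kappa\Big(\frac1{\sqrt N}-\frac1{\sqrt n}\Big),\qquad v=\frac1{\kappa^2\sqrt{Nn}}.
\end{equation}
In terms of $h=\kappa^4/4$ and $\tau=v/h$ they satisfy
\begin{equation}\label{htau}
u^2=4(1-\tau)h,\qquad v=\tau h,\qquad 0\le\tau\le1.
\end{equation}
Since $n>N-1$, we have $h\asymp N^{-2/3}$ uniformly in $a$.

The results involve the Airy kernel $K$ and two kernels of finite rank,
\begin{align*}
K(x,y)&=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}=\int_0^\infty\Ai(x+r)\Ai(y+r)\,dr,\\
M(x,y)&=(x^2+xy+y^2)\Ai(x)\Ai(y)-(x+y)\Ai'(x)\Ai'(y),\\
S(x,y)&=\Ai'(x)\Ai(y)+\Ai(x)\Ai'(y).
\end{align*}
Let $F(t)=\det(\mathbb I-\xi\mathbb K_{(t,\infty)})$ be the Airy kernel determinant. Tracy and Widom \cite{TW94} proved that for $0<\xi\le1$
\begin{equation}\label{TW}
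F(t)=\exp\Big(-\int_t^\infty(x-t)q(x)^2\,dx\Big),\qquad q''=tq+2q^3,\quad q(t)\underset{t\to\infty}{\sim}\sqrt\xi\Ai(t).
\end{equation}
In particular $F>0$, so $\mathbb I-\xi\mathbb K_{(t,\infty)}$ is invertible.

\subsection{An exact formula for the scaled kernel}

Fix $t_0\le0$ and $c\ge1$. Let $\mathcal C$ be the contour which comes in along the ray $\arg z=-\pi/4$ to $c(1-i)$, rises vertically to $c(1+i)$, and leaves along the ray $\arg z=\pi/4$. For small real $u$ and small $v\ge0$ define, integrating along straight segments,
$$
f_{u,v}(z)=\int_0^z\frac{r^2\,dr}{1+ur-vr^2},\qquad g(x)=\frac u2\int_0^x\frac{r\,dr}{1+vr}.
$$
For $x,y\ge t_0$ set
\begin{align}
J_{u,v}(x,y)&=\int_{\mathcal C}\frac{dz}{2\pi i}\int_{\mathcal C}\frac{dw}{2\pi i}\,
\frac{e^{f_{u,v}(z)+f_{-u,v}(w)-xz-yw}}{z+w},\label{J}\\
K_{u,v}(x,y)&=\frac{J_{u,v}(x,y)+J_{-u,v}(x,y)}{2\cosh(g(x)-g(y))}.\label{Kuv}
\end{align}
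Changing the sign of $u$ changes the sign of $g$, so $K_{u,v}$ is even in $u$.

\begin{proposition}\label{p1}
Let $u,v$ be given by \eqref{uv}. For $N$ large enough, depending only on $t_0$ and $c$,
$$
\nu K_N(s_x,s_y)=K_{u,v}(x,y),\qquad x,y\ge t_0.
$$
\end{proposition}

\begin{proof}
Take $N$ so large that $s_{t_0}>\mu/2$ and $c<\kappa\min(\sqrt N,\sqrt n)$, and write $X=s_x$, $Y=s_y$. Put
\begin{align*}
\Phi_k(Z)&=Z^ke^{Z^2/4},&\beta(Z)&=1,&Z_0&=\mu&&\text{(GUE)},\\
\Phi_k(Z)&=Z^k(1-Z)^{-k-a},&\beta(Z)&=1-Z,&Z_0&=\sqrt{N/\mu}&&\text{(LUE)}.
\end{align*}
With $Z$ on $Z_0+\mathcal C/\nu$ and $W$ on a small circle about $0$, we have
\begin{align*}
\int\frac{dZ}{2\pi i}\frac{\Phi_k(Z)}{\beta(Z)}e^{-XZ}&=\frac{e^{-X^2}H_k(X)}{\sqrt\pi}
\quad\text{or}\quad\frac{(-1)^kk!\,X^ae^{-X}L_k^a(X)}{\Gamma(k+a+1)},\\
\oint\frac{dW}{2\pi i}\frac{e^{YW}}{W\Phi_k(W)}&=\frac{H_k(Y)}{2^kk!}\quad\text{or}\quad(-1)^kL_k^a(Y).
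\end{align*}
The first line is the Rodrigues formula, applied to the Gaussian integral or to Hankel's integral for $1/\Gamma$. (For the GUE the usual vertical contour can be bent to ours since $X>Z_0/2$.) The second line is the coefficient of $W^k$ in $e^{YW-W^2/4}$ or in $e^{YW}(1-W)^{k+a}$. The product of the two lines is $e^{-V(X)}P_k(X)P_k(Y)$.

The sum over $k$ telescopes, because
$$
\frac{\Phi_k(Z)}{\Phi_k(W)}\frac{Z-W}{\beta(Z)W}=\frac{\Phi_{k+1}(Z)}{\Phi_{k+1}(W)}-\frac{\Phi_k(Z)}{\Phi_k(W)}.
$$
The boundary term containing $\Phi_0$ has no pole inside the circle, and so
\begin{equation}\label{dc}
K_N(X,Y)=e^{(V(X)-V(Y))/2}\int\frac{dZ}{2\pi i}\oint\frac{dW}{2\pi i}\,\frac{\Phi_N(Z)}{\Phi_N(W)}\frac{e^{-XZ+YW}}{Z-W}.
\end{equation}
As $Y>\mu/2$, the integrand decays exponentially in the sector $|\arg(Z_0-W)|\le\pi/4$. We may therefore open the circle to $Z_0-\mathcal C/\nu$.

Now put $Z=Z_0+z/\nu$ and $W=Z_0-w/\nu$. The logarithmic derivative of $\Phi_N(Z)e^{-\mu Z}$ is
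$$
\frac{(Z-Z_0)^2}{2Z}\quad\text{(GUE)},\qquad\frac{\mu(Z-Z_0)^2}{Z(1-Z)}\quad\text{(LUE)}.
$$
In both cases
$$
\frac{Z\beta(Z)}{Z_0\beta(Z_0)}=\Big(1+\frac z{\kappa\sqrt N}\Big)\Big(1-\frac z{\kappa\sqrt n}\Big)=1+uz-vz^2,
$$
while $2\nu^3Z_0=1$ for the GUE and $\nu^3Z_0(1-Z_0)=\mu$ for the LUE. Hence $\Phi_N(Z)e^{-\mu Z}$ is a constant multiple of $e^{f_{u,v}(z)}$. The constant cancels in \eqref{dc}, and $-f_{u,v}(-w)=f_{-u,v}(w)$. Thus $\nu K_N(s_x,s_y)$ equals $J_{u,v}(x,y)$ times $\exp\big(\tfrac12V(s_x)-\tfrac12V(s_y)-\nu Z_0(x-y)\big)$. Furthermore
$$
\frac d{dx}\Big(\frac12V(s_x)-\nu Z_0x\Big)=\frac{ux}{2(1+vx)}=g'(x).
$$
For the GUE this is $\nu^2=u/2$, and for the LUE it follows from $\nu=v\mu$, $1-2Z_0=a/\mu$ and $av^2=u$. Therefore
$$
J_{u,v}(x,y)=e^{g(y)-g(x)}\,\nu K_N(s_x,s_y).
$$
Add to this the same identity with $x$ and $y$ interchanged. Since $K_N$ is symmetric and $J_{u,v}(y,x)=J_{-u,v}(x,y)$, the result follows.
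\end{proof}

The next proposition is the only estimate needed for the kernel.

\begin{proposition}\label{p2}
There is a $\delta>0$ such that $K_{u,v}(x,y)$ is a $C^\infty$ function of $(u,v,x,y)$ on the set $|u|\le\delta$, $0\le v\le\delta^2$, $x,y\ge t_0$. On this set it is $\OO(e^{-c(x+y)})$, as is each of its partial derivatives.
\end{proposition}

\begin{proof}
Write $\Delta=1+uz-vz^2$. Choose $\delta$ so that $9\delta^2(|t_0|+1)\le1$ and $|\Delta|\ge\frac12$ for $|z|\le2c$. On the rays $z=r\omega$, $\omega=e^{\pm i\pi/4}$, we have
$$
\Re(\omega\Delta)=\frac{1+vr^2}{\sqrt2},\qquad|\Delta|^2\le2(1+vr^2)(1+vr^2+u^2r^2).
$$
So $|\Delta|\ge\frac12$ there too and, as $\omega^4=-1$,
\begin{equation}\label{ray}
\frac d{dr}\Re f_{u,v}(r\omega)=-\Re\frac{r^2}{\omega\Delta}=-\frac{r^2(1+vr^2)}{\sqrt2\,|\Delta|^2}\le-\frac1{2\sqrt2\,(r^{-2}+u^2+v)}.
\end{equation}
This is negative for all $r>0$, and at most $-1/(9\delta^2)\le-|t_0|-1$ for $r\ge1/\delta$. On $\mathcal C$ we have $\Re z\ge c$, so that $|e^{-xz}|\le e^{-cx+|t_0||z|}$ for $x\ge t_0$. Hence, uniformly in $u$ and $v$,
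$$
|e^{f_{\pm u,v}(z)-xz}|=\OO(e^{-cx-|z|}),\qquad z\in\mathcal C.
$$
Since $|\Delta|\ge\frac12$ on the segments from $0$ to $\mathcal C$, each derivative of $f_{\pm u,v}(z)$ in $(u,v)$ is bounded by a polynomial in $|z|$. Also $|z+w|\ge2c$. We can thus differentiate \eqref{J} under the integral sign any number of times, and the result is always $\OO(e^{-c(x+y)})$.

As for the denominator in \eqref{Kuv}, all derivatives of $1/\cosh$ are bounded on $\mathbb R$. All derivatives of $g$ are polynomially bounded in $x$, because $1+vx\ge\frac89$. This proves the claim up to a polynomial factor in $x$ and $y$. By Cauchy's theorem \eqref{J} does not depend on $c$, so this factor is removed by running the argument with $c+1$ in place of $c$.
\end{proof}

\subsection{Expansion of the kernel and of the determinant}

\begin{proposition}\label{p3}
As $N\to\infty$, uniformly for $x,y\ge t_0$ and, in the Laguerre case, for $a>-1$,
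\begin{equation}\label{kexp}
\nu K_N(s_x,s_y)=K(x,y)+hL_\tau(x,y)+\OO(h^2e^{-c(x+y)}),
\end{equation}
where
\begin{equation}\label{L}
L_\tau=\frac{2\tau-1}5M+\frac{3-\tau}{10}S.
\end{equation}
The expansion may be differentiated any number of times in $x$ and $y$.
\end{proposition}

\begin{proof}
By Proposition \ref{p2}, Taylor's theorem at $u=v=0$ applies to $K_{u,v}$ and to its derivatives in $x,y$. Odd powers of $u$ are absent, so the remainder after the terms in $1$, $u^2$ and $v$ is $\OO((u^2+v)^2e^{-c(x+y)})$. In view of Proposition \ref{p1} and \eqref{htau}, it remains to compute these terms. Write
$$
\langle P\rangle=\int_{\mathcal C}\frac{dz}{2\pi i}\int_{\mathcal C}\frac{dw}{2\pi i}\,P(z,w)\,e^{(z^3+w^3)/3-xz-yw}.
$$
The Airy integral, and integration by parts, give
$$
\langle z^jw^k\rangle=(-1)^{j+k}\Ai^{(j)}(x)\Ai^{(k)}(y),\qquad
x\langle P\rangle=\langle(z^2+\partial_z)P\rangle,\qquad y\langle P\rangle=\langle(w^2+\partial_w)P\rangle.
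$$
In particular $(x-y)\langle(z+w)^{-1}\rangle=\langle z-w\rangle$, which says that $K_{0,0}=K$. We have $g(x)=ux^2/4+\cdots$ and
$$
f_{u,v}(z)+f_{-u,v}(w)=\frac{z^3+w^3}3-\frac u4(z^4-w^4)+\frac{u^2+v}5(z^5+w^5)+\cdots.
$$
Introduce the polynomials $R=(z^4-w^4)/(z+w)$ and $Q=(z^5+w^5)/(z+w)$. The terms of \eqref{Kuv} in $u^2$ and $v$ are then
\begin{equation}\label{second}
\frac{u^2+v}5\langle Q\rangle-\frac{u^2}{32}\Big((x^2-y^2)^2K-\langle(z^4-w^4)R\rangle\Big).
\end{equation}
From $\Ai''=x\Ai$, $\Ai'''=\Ai+x\Ai'$ and $\Ai^{(4)}=x^2\Ai+2\Ai'$ we find $\langle Q\rangle=M+S$. Next, $(x^2-y^2)K=(x+y)\langle z-w\rangle=\langle R\rangle$. Since $(z^2+\partial_z)^2=z^4+2z+2z^2\partial_z+\partial_z^2$, the bracket in \eqref{second} equals
$$
\big\langle2(z-w)R+2z^2R_z-2w^2R_w+R_{zz}-R_{ww}\big\rangle=\langle8Q+4(z+w)\rangle=8M+4S.
$$
So \eqref{second} is $\frac15(u^2+v)(M+S)-\frac18u^2(2M+S)$, which is $hL_\tau$ by \eqref{htau}.
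\end{proof}

\begin{corollary}\label{c4}
Let $\mathbb L_{(t,\infty)}$ be the operator on $(t,\infty)$ with kernel $L_\tau$, and define
\begin{equation}\label{Omega}
F_1(t)=-\det(\mathbb I-\xi\mathbb K_{(t,\infty)})\operatorname{Tr}\big((\mathbb I-\xi\mathbb K_{(t,\infty)})^{-1}\xi\mathbb L_{(t,\infty)}\big).
\end{equation}
Uniformly for $t\ge t_0$, $0<\xi\le1$ and $a>-1$,
\begin{equation}\label{Fexp}
F_N(t)=F(t)+hF_1(t)+\OO(h^2e^{-2ct}).
\end{equation}
This may be differentiated any number of times in $t$. In particular
\begin{equation}\label{pexp}
p_N^\xi(t)=F'(t)+hF_1'(t)+\OO(h^2e^{-2ct}).
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{p1}, $F_N(t)$ is the value at \eqref{uv} of the Fredholm series
\begin{equation}\label{series}
1+\sum_{k=1}^\infty\frac{(-\xi)^k}{k!}\int_{(0,\infty)^k}\det\big[K_{u,v}(t+x_i,t+x_j)\big]_{i,j=1}^k\,dx_1\cdots dx_k.
\end{equation}
Differentiating row by row, a derivative of order $m$ in $(u,v,t)$ of the determinant is a sum of $k^m$ determinants. By Proposition \ref{p2} and Hadamard's inequality, each is at most $C_m^kk^{k/2}\prod_ie^{-2c(t+x_i)}$ in modulus. So \eqref{series} is smooth in $(u,v,t)$, with all derivatives $\OO(e^{-2ct})$, and it is even in $u$. Apply Taylor's theorem as before. By the chain rule, the terms in $u^2$ and $v$ add up to
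\begin{equation}\label{var}
h\,\frac d{d\epsilon}\det\big(\mathbb I-\xi\mathbb K_{(t,\infty)}-\epsilon\xi\mathbb L_{(t,\infty)}\big)\Big|_{\epsilon=0},
\end{equation}
and this is $hF_1(t)$ by Jacobi's formula.
\end{proof}

\begin{remark}
(a) Taking more terms in Taylor's theorem extends \eqref{kexp} and \eqref{Fexp} to every order $h^m$. The remainders are $\OO(h^{m+1}e^{-c(x+y)})$ and $\OO(h^{m+1}e^{-2ct})$, and by \eqref{htau} the coefficients are polynomials in $\tau$. In \cite{Bo26} the Laguerre expansion is proved for $m\le10$ and $\tau$ bounded away from zero, and uniformity for $0<\tau\le1$ is conjectured. No restriction on $m$ or $\tau$ arises here.

(b) The Taylor coefficients in $(u,v)$ of $f_{u,v}(z)+f_{-u,v}(w)$ are polynomials divisible by $z+w$, and those of $g(x)-g(y)$ are polynomials divisible by $x-y$. Hence every correction kernel is a combination of the products $\Ai^{(j)}(x)\Ai^{(k)}(y)$, $j,k\in\{0,1\}$, with polynomial coefficients. This is the finite rank structure found in \cite{Bo24,LMZ26}.
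\end{remark}

\section{Characterisation in terms of differential equations}\label{s3}

\subsection{The correction in terms of the limit law}

The following formula is due to Bornemann \cite{Bo24,Bo26}, whose derivation uses quadratic changes of variable and resolvent identities of Shinault and Tracy \cite{ST11}. The same two mechanisms can be seen directly in the Fredholm series.

\begin{proposition}\label{p6}
We have
\begin{equation}\label{closed}
F_1(t)=\frac{1-2\tau}5\,t^2F'(t)+\frac{\tau-3}{10}\,F''(t).
\end{equation}
\end{proposition}

\begin{proof}
Differentiating the quotient form of $K$ and using Airy's equation gives
\begin{equation}\label{ids}
\begin{gathered}
(x^2\partial_x+y^2\partial_y+x+y)K=-M,\\
(\partial_x+\partial_y)K=-\Ai(x)\Ai(y),\qquad(\partial_x+\partial_y)^2K=-S.
\end{gathered}
\end{equation}
Let $\rho_k=\det[K(x_i,x_j)]_{i,j=1}^k$, and let $\rho_k[T]$ be its first variation when $K$ is perturbed in the direction $T$. By \eqref{var}, $F_1$ is obtained from the Fredholm series for $F$ on replacing each $\rho_k$ by $\rho_k[L_\tau]$.

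Each $x_i$ occurs in one row and one column, so the first line of \eqref{ids} gives $\rho_k[-M]=\sum_i\partial_{x_i}(x_i^2\rho_k)$. Now apply $(\sum_i\partial_{x_i})^2$ to $\rho_k$, row by row. If two different rows are differentiated they become proportional, by the second line of \eqref{ids}, and the term vanishes. What remains is $\rho_k[-S]$. Integrating over $(t,\infty)^k$,
$$
\int\rho_k[-M]=t^2\frac d{dt}\int\rho_k,\qquad\int\rho_k[-S]=\frac{d^2}{dt^2}\int\rho_k.
$$
Summing over $k$ and using \eqref{L} gives \eqref{closed}.
\end{proof}

\subsection{Coupled differential equations}

Define $\sigma_0=F'/F$ and $\sigma_1=(F_1/F)'$. By \eqref{TW}, $\sigma_0'=-q^2$ and $\sigma_0=(q')^2-tq^2-q^4$. Thus $\sigma_0$ is real analytic and is the Tracy--Widom solution of the $\sigma$-form of Painlev\'e II,
\begin{equation}\label{PII}
(\sigma_0'')^2+4\sigma_0'\big((\sigma_0')^2-t\sigma_0'+\sigma_0\big)=0,\qquad\sigma_0(t)\underset{t\to\infty}{\sim}\xi K(t,t).
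\end{equation}
Put $G=\sigma_0-t\sigma_0'$ and
$$
E=2t\sigma_0\sigma_0'-3t^2(\sigma_0')^2+2\sigma_0(\sigma_0')^2+4t(\sigma_0')^3+\sigma_0'\sigma_0''+t(\sigma_0'')^2.
$$

\begin{proposition}\label{p7}
The function $\sigma_1$ is the unique real analytic solution of
\begin{equation}\label{ode}
2\sigma_0''\,\sigma_1''+\big(12(\sigma_0')^2-8t\sigma_0'+4\sigma_0\big)\sigma_1'+4\sigma_0'\,\sigma_1=4(1-\tau)G^2-4\tau E
\end{equation}
for which
\begin{equation}\label{bc}
\sigma_1(t)=\xi L_\tau(t,t)+\mathrm o(K(t,t)),\qquad t\to\infty.
\end{equation}
In particular $\sigma_1(t)\sim\xi L_\tau(t,t)$. The two terms in \eqref{pexp} are
\begin{equation}\label{p01}
\begin{aligned}
F'(t)&=\sigma_0(t)\exp\Big(-\int_t^\infty\sigma_0\Big),\\
F_1'(t)&=\Big(\sigma_1(t)-\sigma_0(t)\int_t^\infty\sigma_1\Big)\exp\Big(-\int_t^\infty\sigma_0\Big).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The formulae \eqref{p01} follow from the definitions, since $F\to1$ and $F_1\to0$ as $t\to\infty$. Write $\sigma=\sigma_0$ and $b=\sigma'$. By Proposition \ref{p6},
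\begin{equation}\label{s1}
\sigma_1=\frac{1-2\tau}5\,\phi+\frac{\tau-3}{10}\,\psi,\qquad\phi=(t^2\sigma)',\quad\psi=\sigma''+2\sigma b.
\end{equation}
Equation \eqref{PII} and its derivative read
\begin{equation}\label{rules}
(\sigma'')^2=-4b(b^2+G),\qquad\sigma'''=-2(3b^2-tb+G).
\end{equation}
So the left side of \eqref{ode} is $\mathcal D\sigma_1$, where $\mathcal D=2\sigma''\partial_t^2-2\sigma'''\partial_t+4b$. With $\sigma=G+tb$ we also get
$$
E=b\sigma''+2b^2G+2tb^3-2tbG-t^2b^2.
$$
Differentiate, using $\sigma''''=(4t-12b)\sigma''+2b$, and then substitute \eqref{rules}. This gives
\begin{align*}
\mathcal D\phi&=12b\sigma''+12t(\sigma'')^2-4\sigma'''(\sigma+2tb)+8t\sigma b+4t^2b^2=12E+8G^2,\\
\mathcal D\psi&=8b\sigma''+(8t-12b)(\sigma'')^2-2\sigma'''(\sigma'''+2b^2)+8\sigma b^2=8E-8G^2.
\end{align*}
Combining these as in \eqref{s1} proves \eqref{ode}.

For $x,y\ge0$ the kernel $K$ and its derivatives are $\OO(e^{-(x^{3/2}+y^{3/2})/2})$. Hadamard's inequality in the Fredholm series therefore gives $F(t)=1-\xi\int_t^\infty K(x,x)\,dx+\OO(e^{-2t^{3/2}})$, and hence
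\begin{equation}\label{tail}
\sigma(t)=\xi K(t,t)+\OO(e^{-2t^{3/2}}).
\end{equation}
Both estimates persist under differentiation in $t$ and $\xi$. On the diagonal, \eqref{ids} says that $\frac d{dt}(t^2K(t,t))=-M(t,t)$ and $\frac{d^2}{dt^2}K(t,t)=-S(t,t)$. So \eqref{s1} yields $\sigma_1=\xi L_\tau(t,t)+\OO(t^2e^{-2t^{3/2}})$. As $t\to\infty$,
$$
K(t,t)\sim\frac{e^{-4t^{3/2}/3}}{8\pi t},\qquad M(t,t)\sim2t^{5/2}K(t,t),\qquad S(t,t)\sim-4tK(t,t).
$$
This proves \eqref{bc}, and shows that $K(t,t)=\mathrm o(L_\tau(t,t))$ for each $\tau$.

For uniqueness, differentiating \eqref{PII} in $\xi$ shows that $\chi=\partial_\xi\sigma$ solves $\mathcal D\chi=0$, and $\chi\sim K(t,t)$ by \eqref{tail}. If also $\mathcal D\eta=0$, then Abel's formula for the Wronskian gives $(\eta/\chi)'=C\sigma''/\chi^2$ for large $t$. Since $\sigma''/\chi^2\to\infty$, the condition $\eta=\mathrm o(\chi)$ forces $C=0$ and then $\eta=0$ for large $t$. An analytic $\eta$ thus vanishes identically.
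\end{proof}

\section{The three soft edge regimes}\label{s4}

In the normalisation \eqref{1.1} we have $p_{0,\infty}^\xi=F'$, and the quantities $L_\tau$, $F_1$, $\sigma_1$ and the right side of \eqref{ode} are each to be multiplied by $\lim N^{2/3}h$. Denote the resulting kernel by $L$ and the resulting right side by $D$. Statements of \cite{FT18} are numbered as in the arXiv version.

\subsection{The GUE}

Here $\tau=0$ and $h=N^{-2/3}/4$, so
$$
L=\frac1{20}\Big(\frac32S-M\Big),\qquad D=(\sigma_0-t\sigma_0')^2.
$$
This gives the Gaussian case of Proposition 1 and Corollary 2 of \cite{FT18}, and Proposition 3 there, with the error $\OO(N^{-1})$ improved to $\OO(N^{-4/3})$.

\subsection{LUE with $a$ proportional to $N$}

Let $a=\alpha N$ and $\gamma=\sqrt{1+\alpha}$. Then \eqref{st} is the scaling used in \cite{FT18}, and
$$
\tau=\frac{4\gamma}{(1+\gamma)^2},\qquad h=\frac14\Big(1+\frac1\gamma\Big)^{4/3}N^{-2/3}.
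$$
Hence, again with error $\OO(N^{-4/3})$,
$$
L=\frac{2(6\gamma-2-\alpha)M+(6+2\gamma+3\alpha)S}{40\,\gamma^{4/3}(1+\gamma)^{2/3}},\qquad
D=\frac{(\gamma-1)^2G^2-4\gamma E}{\gamma^{4/3}(1+\gamma)^{2/3}}.
$$
The first is the kernel $L_\alpha$ of \cite[Prop.~5]{FT18}, in which the terms containing $(x^2+y^2)^2$ cancel. The second, after multiplying \eqref{ode} through by $1+\alpha$, gives \cite[Prop.~7]{FT18}, where $\sqrt{1+a}$ should be read as $\sqrt{1+\alpha}$.

\subsection{LUE with $a$ fixed}

Now $\tau=1+\OO(N^{-2})$ and $h=(2N)^{-2/3}(1+\OO(N^{-1}))$. Also $\mu=4N+2a+\OO(N^{-1})$ and $\nu=2(2N)^{1/3}(1+\OO(N^{-1}))$. So the variable used in \cite{FT18} is
$$
4N+2a+2(2N)^{1/3}t=s_{t'},\qquad t'=t+\OO\big((1+|t|)/N\big).
$$
Apply Proposition \ref{p3} and Corollary \ref{c4} with $c=2$ and with $t_0-1$ in place of $t_0$. By the mean value theorem, passing to this variable changes the scaled kernel by $\OO(N^{-1}e^{-x-y})$, and the distribution and PDF by $\OO(N^{-1})$. We obtain \eqref{1.1} with
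$$
L=\frac{2^{1/3}}{10}(M+S),\qquad D=-2^{4/3}E.
$$
This gives the Laguerre case of Proposition 1 and Corollary 2 of \cite{FT18}, and Proposition 4 there. The Laguerre kernel displayed in that Proposition 1 is misprinted. The one above agrees with the diagonal value in \cite[\S3.2]{FT18} and with the case $\alpha=0$ of $L_\alpha$.

\subsection{The directed path model}

Attach independent exponential variables of mean one to the sites of an $N\times n$ grid, $n\ge N$. Let $\ell(N,n)$ be their largest sum along an up/right path from $(1,1)$ to $(N,n)$. Johansson \cite{Jo00} proved that $\ell(N,n)$ has the law of the largest eigenvalue of the LUE with $a=n-N$. Setting $\xi=1$ in \eqref{Fexp} therefore gives the following form of \cite[Cor.~8]{FT18}, valid for every aspect ratio.

\begin{corollary}
As $N\to\infty$, uniformly in $n\ge N$ and $t\ge t_0$,
$$
\Pr\big(\ell(N,n)\le\mu+\nu t\big)=\exp\Big(-\int_t^\infty\sigma_0\Big)\Big(1-h\int_t^\infty\sigma_1\Big)+\OO(N^{-4/3}).
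$$
\end{corollary}

\end{document}
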